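# A short proof of convergence for a particle method for one-dimensional compressible flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karafyllis and Papageorgiou proved that a chain of particles with nearest-neighbour pressure and friction forces converges to a weak solution of the one-dimensional compressible Navier–Stokes equations with density-dependent viscosity. We give a short, self-contained proof of their theorem, with the same admissible data and the same modes of convergence. It uses fewer assumptions on the pressure and viscosity. A separate supplement shows that the whole sequence converges and that the modified energy always decreases.

## 1. Introduction

We consider

$$\rho_t+(\rho v)_x=0,\qquad (\rho v)_t+(\rho v^2+P(\rho))_x=(\mu(\rho)v_x)_x,\qquad v(t,0)=v(t,L)=0 .$$

**Known results.** Global solutions without vacuum go back to Kanel' [7]. For density-dependent viscosity on the line, see Mellet–Vasseur [9], Haspot [4] and Burtea–Haspot [3], who use the entropy of Bresch–Desjardins [2]. Hoff [5] constructed solutions from difference approximations. A related particle limit, for a lubrication model, is treated in [8].

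The theorem reproved here is the main result of Karafyllis and Papageorgiou [1, Theorem 3.3]. Their proof, the only one I know of, uses two preparatory theorems, six facts, nine lemmas and 180 numbered formulas.

**What is new.** The simplification comes from three changes.

1. *We differentiate the velocity with respect to mass.* The Eulerian $H^1$ norm used in [1] produces a cubic term and a Riccati inequality (Lemma 4.1 there). The norm in the mass variable produces neither. A standard parabolic estimate bounds it for all time, and a sign argument then bounds the density gradient. Gronwall's lemma is never used.
2. *We pass to the limit in exact identities.* Sums over particles satisfy both conservation laws with no error term, and they are Riemann sums. This removes the consistency estimates of [1, Lemmas 4.3–4.7].
3. *We bound both time derivatives in $L^2$ by one chain rule.* This replaces [1, Lemmas 4.8 and 4.9].

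The proof does not need the growth assumption (A) of [1], and it needs $P,\mu\in C^1$ instead of $C^2$. It bounds $\rho_x$ uniformly in time, whereas the bound in [1] grows exponentially.

**Credit.** The two discrete energies and the method for bounding the density (Steps 1 and 3) are those of [1], in condensed form; they descend from [7] and [2]. That the effective velocity relaxes towards the velocity is used for the PDE in [4]. Exact balance laws for particle sums are the classical device of Irving and Kirkwood [6]. No result from these papers is assumed below.

## 2. The theorem

Fix $L,m>0$ and put $\rho^*=m/L$. Let $P,\mu\in C^1(0,\infty)$ be positive, with $P'>0$. Define

$$k(\rho)=\int_{\rho^*}^{\rho}\frac{\mu(s)}{s}\,ds,\qquad e(\rho)=\int_{\rho^*}^{\rho}\frac{P(s)-P(\rho^*)}{s^2}\,ds .$$

The function $k$ is increasing. The function $e$ is nonnegative, decreasing on $(0,\rho^*]$ and increasing on $[\rho^*,\infty)$. The energy and the modified energy are

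$$E(\rho,v)=\int_0^L\rho\left(\tfrac12v^2+e(\rho)\right)dx,\qquad W(\rho,v)=E\left(\rho,\;v+\frac{k'(\rho)}{\rho}\rho_x\right).$$

**Data.** Let $v_{\rm in}\in H_0^1(0,L)$. Let $\rho_{\rm in}\in W^{1,\infty}(0,L)$ have integral $m$, minimum $r>0$ and maximum $R$. Put

$$V=\sqrt L\,\|v_{\rm in}'\|_{L^2},\qquad A=\frac{\|\rho_{\rm in}'\|_{L^\infty}}{r^3}\max_{r\le s\le R}s\mu(s),\qquad B=m\int_{\rho^*}^R\frac{P(s)}{s^2}\,ds,$$

$$\bar E=\tfrac12mV^2+B,\qquad \bar W=mV^2+2mA^2+B,\qquad S=\sqrt{\bar E}+\sqrt{\bar W}.$$

With $F_1(\rho)=\int_{\rho^*}^\rho\sqrt{e(s)}\,k'(s)\,ds$ and $F_2(\rho)=\int_{\rho^*}^\rho s^{-1/2}k'(s)\,ds$, let

$$\mathcal F=\max\left\{\sqrt{\frac{|F_1|}{2\sqrt2}},\ \frac{|F_2|}{2\sqrt{2L}},\ \frac{|k|}{\sqrt{2m}}\right\}.$$

The hypothesis on the data is

$$S<\min\Big\{\lim_{\rho\to0^+}\mathcal F(\rho),\ \lim_{\rho\to\infty}\mathcal F(\rho)\Big\}.\tag{H}$$

This is exactly condition (3.30) of [1]. In the notation used there, $Q=\rho e$, $|F|=\mathcal F$, $m\Phi(m/R)=B$ and $m^2\bar M=\max_{[r,R]}s\mu(s)$.

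**Weak solutions** [1, Definition 1.2]. Fix $T>0$. We write $L^pX$ for $L^p(0,T;X(0,L))$, and similarly for spaces of continuous functions on $[0,T]$. A weak solution is a pair $(\rho,v)$ with the following properties.

**(a)** We have $\rho\in L^\infty H^1\cap C^{0,1/2}L^2$, $v\in L^\infty H_0^1\cap C^{0,1/4}L^2$, $\rho_x\in L^\infty((0,T)\times(0,L))$, $\rho_t\in L^\infty L^2$ and $v_t\in L^2H^{-1}$. The functions $\rho(t)$, $1/\rho(t)$, $v(t)$ are bounded uniformly for $t\in[0,T]$, and $\int_0^L\rho(t)\,dx=m$ for every $t$.

**(b)** For all $\varphi\in C^1([0,T]\times[0,L])$ with $\varphi(T,\cdot)=0$,

$$\int_0^L\rho_{\rm in}\varphi(0,x)\,dx+\int_0^T\!\!\int_0^L\rho(\varphi_t+v\varphi_x)\,dx\,dt=0.\tag{1}$$

If also $\varphi\in C^2$ and $\varphi(t,0)=\varphi(t,L)=\varphi_x(t,L)=0$, then

$$\int_0^L\rho_{\rm in}v_{\rm in}\varphi(0,x)\,dx+\int_0^T\!\!\int_0^L\Big[\rho v(\varphi_t+v\varphi_x)-\big(\mu(\rho)v_x-P(\rho)\big)\varphi_x\Big]dx\,dt=0.\tag{2}$$

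**(c)** The function $E(\rho(t),v(t))$ is nonincreasing on $[0,T]$. The mean of $W(\rho(t),v(t))$ over every subinterval is at most $\bar W$.

**The scheme.** Let $n\ge2$ and $h=m/n$. The particles have positions $0=x_0<x_1<\dots<x_n=L$ and velocities $v_i$, with $v_0=v_n=0$. For $0\le i<n$, cell $i$ is $[x_i,x_{i+1})$, and its density and stress are

$$\rho_i=\frac{h}{x_{i+1}-x_i},\qquad \sigma_i=\mu(\rho_i)\frac{v_{i+1}-v_i}{x_{i+1}-x_i}-P(\rho_i).$$

The equations of motion are

$$\dot x_i=v_i,\qquad h\dot v_i=\sigma_i-\sigma_{i-1}\qquad(0<i<n).\tag{3}$$

Initially $\int_{x_i}^{x_{i+1}}\rho_{\rm in}\,dx=h$ and $v_i=v_{\rm in}(x_i)$. Set $\rho_n=\rho_{n-1}$. Let $\rho^{(n)}(t,\cdot)$ and $v^{(n)}(t,\cdot)$ be the piecewise affine functions with values $\rho_i(t)$ and $v_i(t)$ at $x_i(t)$. These are the scheme and the interpolants of [1], with $i$ replaced by $n-i$.

**Theorem.** *Assume* (H). *Then* (3) *has a unique global solution for each $n\ge 2$. For every $T>0$, a subsequence of $(\rho^{(n)},v^{(n)})$ converges to a weak solution $(\rho,v)$ in the following senses:*

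- *$\rho^{(n)}\to\rho$ and $v^{(n)}\to v$ uniformly, hence in $C^0L^2$;*
- *$\rho^{(n)}\to\rho$ weak-star in $L^\infty H^1$, and $v^{(n)}\to v$ weak-star in $L^\infty H_0^1$;*
- *$\rho^{(n)}_x\to\rho_x$ weak-star in $L^\infty((0,T)\times(0,L))$;*
- *$\rho^{(n)}_t\to\rho_t$ weak-star in $L^\infty L^2$;*
- *$v^{(n)}_t\to v_t$ weakly in $L^2L^2$, hence in $L^2H^{-1}$.*

*If in addition $\rho_x^{(n)}\to\rho_x$ in $C^0L^2$, then $W(\rho(t),v(t))$ is nonincreasing.*

Sections 3 and 4 contain the whole proof.

## 3. Uniform bounds

In this section $\rho$ and $v$ denote the vectors $(\rho_i)$ and $(v_i)$, and operations on vectors are componentwise. Constants $C$ do not depend on $n$ or $t$. Put

$$D^+f_i=\frac{f_{i+1}-f_i}{h}\quad(0\le i<n),\qquad D^-g_i=\frac{g_i-g_{i-1}}{h}\quad(0<i<n).$$

Write $\langle f,g\rangle=h\sum f_ig_i$ and $\|f\|^2=\langle f,f\rangle$, summing over cells or over interior particles as appropriate. If $f_0=f_n=0$, summation by parts gives $\langle f,D^-g\rangle=-\langle D^+f,g\rangle$.

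The vector field in (3) is $C^1$, so there is a unique maximal solution. We work on its interval of existence.

### Step 1. The two energies

Put $z=D^+v$ and $\nu=\rho\mu(\rho)$, and define the effective velocity $w=v+D^-k(\rho)$. Since $\dot\rho=-\rho^2z$, we have $\frac{d}{dt}k(\rho)=-\nu z$. Thus (3) gives

$$\dot v=D^-(\nu z)-D^-P(\rho),\qquad \dot w=-D^-P(\rho).\tag{4}$$

Let

$$U_n=h\sum_{i<n}e(\rho_i),\qquad E_n=\tfrac12\|v\|^2+U_n,\qquad W_n=\tfrac12\|w\|^2+U_n.$$

Then $\dot U_n=-\langle P(\rho)-P(\rho^*),z\rangle=\langle v,D^-P(\rho)\rangle$. Therefore

$$\dot E_n=-\langle\nu z,z\rangle\le0,\qquad \dot W_n=-\langle D^-k(\rho),D^-P(\rho)\rangle\le0,\tag{5}$$

where the last inequality holds because $k$ and $P$ are both increasing.

### Step 2. The initial state

At $t=0$ we have $\rho_i=\int_0^1\rho_{\rm in}((1-\theta)x_i+\theta x_{i+1})\,d\theta\in[r,R]$, so each cell has length at most $h/r$. Points with the same $\theta$ in adjacent cells are then at most $h/r$ apart. Hence $|D^-\rho_i|\le\|\rho_{\rm in}'\|_{L^\infty}/r$. Since $k'(s)=s\mu(s)/s^2$, this gives $|D^-k(\rho)_i|\le A$.

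Cauchy–Schwarz gives $|v_i|\le V$ and, applied on each cell, $\|z\|^2\le\|v_{\rm in}'\|_{L^2}^2/r$. Finally, $h\sum_{i<n}(1/\rho_i-1/\rho^*)=L-L=0$, so

$$U_n=h\sum_{i<n}\int_{\rho^*}^{\rho_i}\frac{P(s)}{s^2}\,ds\le B.$$

Altogether,

$$E_n(0)\le\bar E,\qquad W_n(0)\le\tfrac m2(V+A)^2+B\le\bar W,\qquad \|z(0)\|+\|w(0)\|_\infty\le C.\tag{6}$$

### Step 3. The density

By (5) and (6), at all times $U_n\le S^2$ and

$$\|D^-k(\rho)\|\le\|v\|+\|w\|\le\sqrt2\,S.\tag{7}$$

The cell lengths $h/\rho_i$ add up to $L$, so $\min\rho_i\le\rho^*\le\max\rho_i$. The interval between $\rho^*$ and any $\rho_j$ is therefore covered by the intervals between consecutive values $\rho_{i-1},\rho_i$.

Let $g(s)$ be one of $\sqrt{e(s)}$, $s^{-1/2}$ and $1$. On any compact interval, $g$ is largest at an endpoint. With $\hat g_i=\max\{g(\rho_{i-1}),g(\rho_i)\}$, it follows that

$$\left|\int_{\rho^*}^{\rho_j}g\,k'\,ds\right|\le\langle\hat g,|D^-k(\rho)|\rangle\le\sqrt2\,S\,\|\hat g\|.$$

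In the three cases $\|\hat g\|^2$ is at most $2U_n$, $2L$ and $m$ respectively. Hence

$$|F_1(\rho_j)|\le2S^2,\qquad|F_2(\rho_j)|\le2\sqrt L\,S,\qquad|k(\rho_j)|\le\sqrt{2m}\,S,$$

and so $\mathcal F(\rho_j)\le S$. By (H), there are constants $a,b$, independent of $n$ and $t$, with

$$0<a\le\rho_j\le b.\tag{8}$$

For fixed $n$, (7) and (8) keep the solution in a compact subset of the state space, so it is global. On $[a,b]$, both $P$ and $s\mu(s)$ are Lipschitz functions of $k$. Thus (7) and (8) also give

$$\|D^-P(\rho)\|+\|D^-\nu\|\le C,\qquad \nu_i\ge\nu_*:=\min_{[a,b]}s\mu(s)>0.\tag{9}$$

### Step 4. The velocity gradient

Put $d=\|D^-z\|$. By summation by parts and (7),

$$\|z\|^2=-\langle v,D^-z\rangle\le Cd.\tag{10}$$

Since $\sum z_i=0$, the sequence $z_i|z_i|$ has a nonpositive term and a nonnegative term. It is therefore bounded by its total variation:

$$\|z\|_\infty^2\le\sum_{0<i<n}(|z_i|+|z_{i-1}|)\,|z_i-z_{i-1}|\le2\|z\|\,d\le Cd^{3/2}.$$

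By the product rule, the first equation in (4) reads

$$\dot v=\nu D^-z+f,\qquad f_i=z_{i-1}D^-\nu_i-D^-P(\rho)_i,$$

and (9) gives $\|f\|\le C(1+\|z\|_\infty)\le C(1+d^{3/4})$. By Young's inequality,

$$\frac12\frac{d}{dt}\|z\|^2=-\langle D^-z,\dot v\rangle\le-\nu_*d^2+C(d+d^{7/4})\le-\frac{\nu_*}{2}d^2+C.\tag{11}$$

By (10) and (11), $\|z\|$ decreases whenever it exceeds a fixed constant, so it stays bounded. Integrating (11) gives $\int_0^Td^2\,dt\le C(1+T)$. Since $\|v\|_\infty\le\sqrt m\,\|z\|$ and $\|\dot v\|\le C(1+d)$, we obtain

$$\|z\|+\|v\|_\infty\le C,\qquad\int_0^T\|\dot v\|^2dt\le C(1+T).\tag{12}$$

### Step 5. The density gradient

By (4), $\dot w_i$ has the sign of $-D^-k(\rho)_i=v_i-w_i$. So $|w_i|$ decreases whenever it exceeds the bound on $\|v\|_\infty$ in (12). With (6), this gives $\|w\|_\infty\le C$. Hence $D^-k(\rho)=w-v$ is bounded. Since $k'$ has a positive minimum on $[a,b]$,

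$$\|D^-\rho\|_\infty\le C.\tag{13}$$

## 4. Passage to the limit

### Step 6. Compactness

For $C^1$ nodal values $f_i(t)$, let $If$ be their piecewise affine interpolant:

$$If\big(t,(1-\theta)x_i+\theta x_{i+1}\big)=(1-\theta)f_i+\theta f_{i+1}\qquad(0\le\theta\le1).$$

It is continuous and piecewise $C^1$, hence Lipschitz on $[0,T]\times[0,L]$. Differentiating in $\theta$ and in $t$ gives

$$(If)_x=\rho_iD^+f_i\ \text{ on cell }i,\qquad (If)_t=I\dot f-v^{(n)}(If)_x.$$

By (8), $\|I\dot f\|_{L^2}^2\le(2h/a)\sum_{i=0}^n\dot f_i^2$. Apply these facts to $f_i=\rho_i$ and $f_i=v_i$, using $\dot\rho_i=-\rho_i^2z_i$, (12) and (13). For all $t$ we get $a\le\rho^{(n)}\le b$ and

$$\|\rho_x^{(n)}\|_{L^\infty}+\|v^{(n)}\|_{H^1}+\|\rho_t^{(n)}\|_{L^2}\le C,\qquad\int_0^T\|v_t^{(n)}\|_{L^2}^2\,dt\le C(1+T).\tag{14}$$

Both sequences are thus bounded in $H^1$ at every time, and uniformly $\frac12$-Hölder on $[0,T]$ with values in $L^2$. By the Rellich and Arzelà–Ascoli theorems, a subsequence converges in $C^0L^2$ to a pair $(\rho,v)\in C^{0,1/2}L^2$. The convergence is uniform, because $\|f\|_{L^\infty}^2\le C\|f\|_{L^2}\|f\|_{H^1}$.

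By (14), each remaining sequence in the Theorem is bounded in the stated space, and its limit in distributions is already identified. This gives all the weak and weak-star convergences. The limit inherits the bounds, so (a) holds, apart from the mass identity proved next.

### Step 7. The equations and the energy

Let $\bar x,\bar\rho,\bar v,\bar\sigma$ be the step functions equal to $x_i,\rho_i,v_i,\sigma_i$ on cell $i$. We have $|\bar x-x|\le h/a$, $\bar\rho=\rho^{(n)}(t,\bar x)$ and $\bar v=v^{(n)}(t,\bar x)$. Hence $(\bar x,\bar\rho,\bar v)\to(x,\rho,v)$ uniformly. At $t=0$ this shows that $\rho(0)=\rho_{\rm in}$ and $v(0)=v_{\rm in}$. It also gives

$$\bar\sigma=\mu(\bar\rho)v_x^{(n)}-P(\bar\rho)\rightharpoonup\mu(\rho)v_x-P(\rho)\quad\text{in }L^2L^2.\tag{15}$$

Since $h=\rho_i(x_{i+1}-x_i)$, for every continuous function $G$ we have

$$h\sum_{i<n}G(t,x_i,\rho_i,v_i)=\int_0^L\bar\rho\,G(t,\bar x,\bar\rho,\bar v)\,dx\longrightarrow\int_0^L\rho\,G(t,x,\rho,v)\,dx,\tag{16}$$

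uniformly in $t$. Taking $G=1$ gives $\int_0^L\rho\,dx=m$. Taking $G=\frac12v^2+e(\rho)$ gives $E_n(t)\to E(\rho(t),v(t))$, which is therefore nonincreasing by (5).

For $\varphi\in C^1$, the chain rule gives

$$\frac{d}{dt}\,h\sum_{i<n}\varphi(t,x_i)=h\sum_{i<n}(\varphi_t+v_i\varphi_x)(t,x_i).$$

If $\varphi$ vanishes at $x=0$ and $x=L$, then (3) and summation by parts give

$$\frac{d}{dt}\,h\sum_{i<n}v_i\varphi(t,x_i)=h\sum_{i<n}v_i(\varphi_t+v_i\varphi_x)(t,x_i)-\int_0^L\bar\sigma\varphi_x\,dx,$$

because the last integral equals $\sum_{i<n}\sigma_i\,[\varphi(t,x_{i+1})-\varphi(t,x_i)]$.

Integrate these two identities over $[0,T]$, with $\varphi(T,\cdot)=0$. By (15) and (16), their limits are (1) and (2). This proves (b).

### Step 8. The modified energy

Put $w_n=0$, and let $\bar w=w_{i+1}$ on cell $i$. Then $W_n=\int_0^L\bar\rho\,(\frac12\bar w^2+e(\bar\rho))\,dx$. By the mean value theorem, on cell $i$,

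$$\bar w=v_{i+1}+\frac{k'(\eta_i)}{\rho_i}\rho_x^{(n)}$$

for some $\eta_i$ between $\rho_i$ and $\rho_{i+1}$. On the last cell both sides vanish.

Here $\rho_x^{(n)}$ is uniformly bounded, and the step functions with values $v_{i+1}$ and $k'(\eta_i)/\rho_i$ converge uniformly to $v$ and $k'(\rho)/\rho$. So, at every time $t$,

$$W_n=E\left(\rho,\;v+\frac{k'(\rho)}{\rho}\rho_x^{(n)}\right)+o(1).\tag{17}$$

For every $t$, uniform convergence and (14) give $\rho_x^{(n)}(t)\rightharpoonup\rho_x(t)$ in $L^2$. By (17) and weak lower semicontinuity of the norm of $L^2(\rho(t)\,dx)$,

$$W(\rho(t),v(t))\le\liminf W_n(t)\le\bar W.$$

This completes (c).

If $\rho_x^{(n)}\to\rho_x$ in $C^0L^2$, then (17) gives $W_n(t)\to W(\rho(t),v(t))$ for every $t$. This limit is nonincreasing by (5). The Theorem is proved. ∎

**Remark.** Steps 3–5 use the initial state only through (6). They also yield the stability estimates of [1, Theorem 3.1], with the density bound in the form (4.8) proved there. Indeed, the quantities in (3.22), (3.24), (3.25) and (3.27) of [1] are, respectively,

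$$m^{-1}\|D^-k(\rho)\|^2,\qquad \tfrac12\langle\rho z,z\rangle,\qquad\|D^-k(\rho)\|_\infty,\qquad m\int_0^t\|D^-(\rho z)\|^2ds,$$

and $\|D^-(\rho z)\|\le C(1+d)$ by (12) and (13).

## 5. Supplement: the whole sequence converges and $W$ always decreases

This section goes beyond [1, Theorem 3.3] and is not used above.

**Proposition.** *There is at most one weak solution with given data. Along it, $W$ is absolutely continuous and*

$$\frac{d}{dt}W(\rho(t),v(t))=-\int_0^L\frac{P'(\rho)\mu(\rho)}{\rho^2}\rho_x^2\,dx\le0\qquad\text{for almost every }t.$$

Section 4 applies to any subsequence, so uniqueness implies that the whole sequence converges. The identity shows that the extra hypothesis in the last sentence of the Theorem can be dropped.

**Proof.** By (a), $\rho$ and $v$ are bounded and weakly continuous in time with values in $H^1$. They are therefore continuous on $[0,T]\times[0,L]$, and by (b) they take the initial data.

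*Mass coordinates.* Put $y=\int_0^x\rho(t,\xi)\,d\xi$. Then $y_x=\rho$, and (1) gives $y_t=-\rho v$. So $(t,x)\mapsto(t,y)$ is a $C^1$ diffeomorphism onto $[0,T]\times[0,m]$. Its inverse $x=X(t,y)$ satisfies

$$X_t=v,\qquad X_y=1/\rho,\qquad X(t,0)=0,\qquad X(t,m)=L.$$

Regard all functions as functions of $(t,y)$. Then $\partial_t+v\partial_x$, $\rho^{-1}\partial_x$ and $\rho\,dx$ become $\partial_t$, $\partial_y$ and $dy$. We have $(1/\rho)_t=v_y$, so the viscous stress $\rho\mu(\rho)v_y$ equals $-k(\rho)_t$.

By density, (2) holds for all $C^1$ test functions with compact support in the open rectangle. The change of variables preserves this class, so (2) becomes $v_t=-(k(\rho)_t+P(\rho))_y$ in distributions. The function $w=v+k(\rho)_y$ is weakly continuous in time with values in $L^2(0,m)$. Hence, for every $t$,

$$w(t)=w(0)-\int_0^tP(\rho)_y\,ds.\tag{18}$$

*Decay of $W$.* We have $W=\int_0^m(\frac12w^2+e(\rho))\,dy$ and $e(\rho)_t=(P(\rho^*)-P(\rho))v_y$. By (18), $W$ is absolutely continuous, and

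$$\dot W=\int_0^mP(\rho)_y\,(v-w)\,dy=-\int_0^mP(\rho)_y\,k(\rho)_y\,dy.$$

In the variable $x$, this is the stated identity.

*Uniqueness.* Let $\delta$ denote the difference between two solutions with the same data, each written in its own mass coordinate. Then $\delta X(0)=0$ and $\delta w(0)=0$, so (18) gives

$$\delta X_t=-\Big(\delta k+\int_0^t\delta P\,ds\Big)_y .$$

Both densities lie in a compact subset of $(0,\infty)$. So there are $\alpha,\beta>0$ with $\delta k\,\delta X_y\le-\alpha(\delta X_y)^2$ and $|\delta P|\le\beta|\delta X_y|$.

Put $\zeta(t)=\|\delta X_y(t)\|_{L^2}$. Multiply the equation by $\delta X$, which vanishes at $y=0$ and $y=m$, and integrate over $(0,t)\times(0,m)$:

$$\tfrac12\|\delta X(t)\|_{L^2}^2+\alpha\int_0^t\zeta^2\,ds\le\beta\int_0^t\zeta(s)\int_0^s\zeta(\tau)\,d\tau\,ds=\frac\beta2\Big(\int_0^t\zeta\,ds\Big)^2.$$

Suppose that $\zeta=0$ on $[0,t_0]$. For $t>t_0$, Cauchy–Schwarz bounds the right side by $\frac\beta2(t-t_0)\int_0^t\zeta^2\,ds$. Hence $\zeta=0$ up to time $\min\{T,t_0+\alpha/\beta\}$. Iterating from $t_0=0$ gives $\delta X=0$ on $[0,T]$, and $X$ determines $(\rho,v)$. ∎
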